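\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}

\newcommand{\rW}{{\mathrm W}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\sD}{\mathscr D}
\newcommand{\sR}{\mathscr R}
\newcommand{\oH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
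\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\barQ}{\overline{\mathbb Q}_\ell}
\newcommand{\is}{\simeq}

\begin{document}

\title{The vanishing conjecture: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of T.-H.~Chen's vanishing theorem for central complexes on $\GL_n$. It uses the Bruhat decomposition, the sign summand of the Springer sheaf, and the fact that a complex on a torus is detected by its twisted cohomology. With one standard reduction, the same argument proves Chen's vanishing conjecture, and hence the Braverman--Kazhdan acyclicity conjecture, for every connected reductive group and with no restriction on the characteristic $p$.
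\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $U\subset B\subset\GL_2$ be the upper unitriangular and upper triangular matrices, and let $x\notin B$. Here are two sheaves on $\GL_2$ with no cohomology along the coset $Ux$. The first is the pull-back $\tr^*\mL_\psi$ of an Artin--Schreier sheaf, because the trace is a coordinate on the line $Ux$. The second is the skyscraper $\delta_1$ at the identity, because $1\notin Ux$.

Starting from the first example, Chen \cite{C1} conjectured the same vanishing for a large class of complexes on any reductive group, and proved it for $\GL_n$. We shall deduce the general case from the second example.

\subsection{Central complexes}
Fix an algebraic closure $k$ of $\mathbb F_p$ and a prime $\ell\neq p$. Throughout, $G$ is a connected reductive $k$-group, $B=TU$ is a Borel subgroup with maximal torus $T$ and unipotent radical $U$, and $\rW$ is the Weyl group.

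A \emph{tame character} is a continuous $\barQ^\times$-valued character $\chi$ of the tame fundamental group of $T$. The associated rank one local system $\mL_\chi$ is called a \emph{Kummer sheaf}. It is equivariant for the stabilizer $\rW'_\chi\subset\rW$ of $\chi$, with trivial action on the stalk at $1$. The reflections $s_\alpha$ for which $\check\alpha^*\mL_\chi$ is trivial generate a subgroup $\rW_\chi\subset\rW'_\chi$. The following notions are taken from \cite{C1,C2}.

\begin{definition}
Let $\mF$ be a $\rW$-equivariant $\ell$-adic complex on $T$. We call $\mF$ \emph{central} if, for each tame character $\chi$, the representation of $\rW_\chi$ on $\oH^*_c(T,\mF\otimes\mL_\chi)$ is a multiple of the sign character of $\rW$. We call it \emph{strongly central} if this holds for $\rW'_\chi$ in place of $\rW_\chi$, and \emph{$*$-central} if it holds for $\oH^*$ in place of $\oH^*_c$.
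\end{definition}

\begin{example}\label{GLn}
For $G=\GL_n$, central complexes are strongly central. Indeed, if $\mL_\chi=\mL_1\boxtimes\dots\boxtimes\mL_n$, then $\rW'_\chi$ is generated by the transpositions $(i\,j)$ with $\mL_i\is\mL_j$, and these lie in $\rW_\chi$.
\end{example}

\subsection{Main results}
The group $\rW$ acts on the parabolic induction of an equivariant complex $\mF$ (see Section \ref{induction}), and we put
\[\Phi_\mF=\Ind_{T\subset B}^G(\mF)^\rW.\]

\begin{thm}\label{main}
Let $x\in G\setminus B$ and let $i:Ux\to G$ be the inclusion. If $\mF$ is central (resp. $*$-central), then
\[\oH^*_c(Ux,i^*\Phi_\mF)=0\qquad(\text{resp. }\ \oH^*(Ux,i^!\Phi_\mF)=0).\]
In other words, the $!$-push-forward (resp. $*$-push-forward) of $\Phi_\mF$ to $U\backslash G$ vanishes outside $U\backslash B$.
\end{thm}

This is the vanishing conjecture \cite[Conjecture 1.2]{C1}. The case $G=\GL_n$ is \cite[Theorem 1.6]{C1}. We do not need the standing assumption $p\nmid|\rW|$ of that paper.

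The theorem contains the acyclicity conjectured by Braverman and Kazhdan in \cite[Conjecture 9.12]{BK1}. The sheaves involved are recalled in Section \ref{Bessel}.

\begin{corollary}\label{BK}
For every finite-dimensional representation $\rho$ of the dual group and every $x\in G\setminus B$, the $\rho$-Bessel sheaves satisfy $\oH^*_c(Ux,i^*\Phi_{G,\rho})=0$ and $\oH^*(Ux,i^!\Phi^*_{G,\rho})=0$.
\end{corollary}

\subsection{Outline of the proof}
We replace $Ux$ by the larger coset $Bx$, which fibers over $T$. It is enough to show that all Kummer twists of $\Phi_\mF$ are acyclic on $Bx$. By the projection formula, the cohomology of such a twist is, up to a shift,
\[\oH^*_c(T,\mF\otimes\mK)^\rW\]
for an equivariant complex $\mK$ that does not depend on $\mF$. We do not compute $\mK$, and use only two of its properties:
\begin{enumerate}
\item it is built out of Kummer sheaves, by the Bruhat decomposition;
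\item its stalk at $1$ does not contain the sign character, because $1\notin Bx$.
\end{enumerate}
When $\mF$ is strongly central, a composition factor of $\mK$ can contribute to the invariants only if its stalk at $1$ contains the sign character. Hence nothing contributes.

\subsection{Earlier work}
The statements above are known; our contribution is the proof. Braverman and Kazhdan \cite{BK2} established their conjecture in semisimple rank one. Cheng and Ng\^o \cite{CN} treated $\GL_n$, under an assumption on $\rho$, by an induction based on the geometry of the mirabolic subgroup. The proof in \cite{C1} extends their method. It also needs a Mackey formula for perverse sheaves, and a reduction to the perverse case through the Mellin transform and descent of coherent complexes.

In \cite{C2}, Chen treated strongly central complexes on any $G$ for almost all $p$. He reduced the problem to a family of character sheaves, handled these over $\bC$ with the Drinfeld center of the category of Harish-Chandra bimodules, and then specialized. Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite[Corollary 5.7.2]{BITV} removed the restriction on $p$ from the key step, as an application of their description of the equivariant derived category of $G$ as a categorical center. Gannon and Ginzburg \cite{GG} gave another proof for $D$-modules, using the quantized universal centralizer. See \cite{LL} for the function-theoretic form of the Braverman--Kazhdan conjecture, and \cite{BD} for applications to the Whittaker category.

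Our argument uses no induction on the rank, no Mackey formula, no coherent sheaves, no Hecke categories and no change of characteristic. For $\GL_n$, beyond the formalism of $\ell$-adic sheaves, it quotes two classical results: the structure of the Springer sheaf (Theorem \ref{Springer}) and a lemma of Laumon (Lemma \ref{Laumon}).

Each ingredient has a precedent. Laumon's lemma is applied to this problem in both \cite{C1} and \cite{C2}. The fact that $\delta_1$ is a summand of the Springer sheaf is used in \cite{Gi,MV} to split the Harish-Chandra transform, and it is the starting point of \cite{BITV}, the work closest to ours. Stratifying by Bruhat cells to exhibit monodromy is familiar from the theory of character sheaves; compare \cite{MV}. What shortens the proof is that we move the test sheaf on $Bx$ to the torus, together with its $\rW$-structure, where only its composition factors matter.

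\subsection{Organization}
Section \ref{notations} fixes notation. In Section \ref{induction} we recall the induction functor and introduce its transpose. Section \ref{torus} contains the two facts about tori that we need. We prove Theorem \ref{main} in Section \ref{proof} and Corollary \ref{BK} in Section \ref{Bessel}.

\section{Notations}\label{notations}
For a $k$-variety $X$ we put $\sD(X)=D^b_c(X,\barQ)$. If $\rW$ acts on $X$, then $\sD_\rW(X)$ is the equivariant derived category. All functors are derived, $\bD$ is Verdier duality, $\omega_X$ is the dualizing complex, and Tate twists are omitted. The stalk at the identity of a complex $\mK$ on a group is written $\mK_1$.

We write $\sign$ for the sign character of $\rW$ and for its restrictions to subgroups. Since the coefficients have characteristic zero, a complex with a $\rW$-action is the direct sum of its isotypic components. We denote by $(-)^\rW$ and $(-)^{\sign}$ the components of the trivial and sign characters.

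Let $\beta:B\to T$ be the projection, and put $d=\dim G-\dim T=2\dim G/B$. We shall use that Kummer sheaves are multiplicative: the pull-back of $\mL_\chi$ under the product map $T\times T\to T$ is $\mL_\chi\boxtimes\mL_\chi$.

\section{The induction functor and its transpose}\label{induction}

\subsection{}
We recall the standard construction of the $\rW$-action, in the form used in \cite[Section 3]{C1}. Put
\[\widetilde G=\{(g,yB)\in G\times G/B\mid y^{-1}gy\in B\},\qquad \tilde c(g,yB)=g,\qquad \tilde q(g,yB)=\beta(y^{-1}gy).\]
The map $\tilde c:\widetilde G\to G$ is proper, and $\tilde q:\widetilde G\to T$ is smooth of relative dimension $d$. Let
\[h=(\tilde c,\tilde q):\widetilde G\to G\times T,\qquad \mI=h_!\barQ.\]
Let $p_G,p_T$ be the projections of $G\times T$, and let $\rW$ act on the second factor.

The image of $h$ is the closed $\rW$-stable subvariety $S=G\times_{\rW\backslash\backslash T}T$, which is finite over $G$. The map $h:\widetilde G\to S$ is small. It is an isomorphism over the dense open set $S^\circ$ of pairs $(g,t)$ such that $t$ has trivial stabilizer in $\rW$. Thus $\mI[\dim G]=\IC(S)$, and the tautological equivariant structure on the constant sheaf of $S^\circ$ extends uniquely to $\mI$. For $\mF\in\sD_\rW(T)$, this gives the action of $\rW$ on
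\begin{equation}\label{Ind}
\Ind_{T\subset B}^G(\mF)=\tilde c_!\tilde q^*\mF[d]\is p_{G,!}(\mI\otimes p_T^*\mF)[d].
\end{equation}

\subsection{The Springer sheaf}
The Springer sheaf is $\Sigma=\mI|_{G\times\{1\}}[d]\in\sD(G)$. It carries a $\rW$-action because $\rW$ fixes $1\in T$. We use the following form of the Springer correspondence; see \cite{BM} and, for groups in arbitrary characteristic, \cite[Sections 6 and 9]{Lu}.

\begin{thm}\label{Springer}
The complex $\Sigma$ is a semisimple perverse sheaf, and $\barQ[\rW]\to\operatorname{End}(\Sigma)$ is an isomorphism. The group $\rW$ acts on the line $\oH^0(\Sigma_1)=\oH^d(G/B,\barQ)$ by $\sign$.
\end{thm}

In particular $\Sigma^{\sign}$ is a simple perverse sheaf whose stalk at $1$ is non-zero in degree $0$. A simple perverse sheaf with support of positive dimension has stalks in negative degrees only. Therefore
\begin{equation}\label{delta}
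\Sigma^{\sign}\is\delta_1.
\end{equation}

\subsection{The transpose}
Reading the kernel $\mI$ in the other direction, we obtain a functor
\[\sR:\sD(G)\to\sD_\rW(T),\qquad \sR(\mA)=p_{T,!}(\mI\otimes p_G^*\mA).\]
The complex underlying $\sR(\mA)$ is $\tilde q_!\tilde c^*\mA$. Note that $\mA$ is not required to be equivariant under conjugation.

\begin{lemma}\label{transpose}
For $\mA\in\sD(G)$ and $\mF\in\sD_\rW(T)$ we have
\begin{enumerate}
\item $R\Gamma_c(G,\Phi_\mF\otimes\mA)\is R\Gamma_c(T,\mF\otimes\sR(\mA))^\rW[d]$;
\item $(\sR(\mA)_1)^{\sign}\is\mA_1[-d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Ind} and the projection formula for the equivariant maps $p_G$ and $p_T$, both sides of (1) are
\[R\Gamma_c(G\times T,\ \mI\otimes p_G^*\mA\otimes p_T^*\mF)^\rW[d].\]
Base change gives a $\rW$-equivariant isomorphism $\sR(\mA)_1\is R\Gamma_c(G,\Sigma\otimes\mA)[-d]$, so (2) follows from \eqref{delta}.
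\end{proof}

\subsection{Duality}
The next lemma serves only to pass from central to $*$-central complexes.

\begin{lemma}\label{duality}
For $\mF\in\sD_\rW(T)$ we have $\bD\Phi_\mF\is\Phi_{\bD\mF}$. If $\mF$ is $*$-central, then $\bD\mF$ is central.
\end{lemma}

\begin{proof}
Since $\widetilde G$ is smooth and $h$ is proper, Poincar\'e duality gives a pairing $\mI\otimes\mI\to\omega_{G\times T}[-2\dim G]$. It amounts to a morphism $\IC(S)\to\bD\,\IC(S)$, so it is $\rW$-equivariant, being so on $S^\circ$. Together with the pairing $\bD\mF\otimes\mF\to\omega_T=\barQ[2\dim T]$, it yields an equivariant morphism
\[\mI\otimes p_T^*\bD\mF[d]\longrightarrow\bD(\mI\otimes p_T^*\mF[d]).\]
This is an isomorphism, because the underlying morphism is obtained by applying $h_!$ to the isomorphism $\tilde q^*\bD\mF[d]\is\bD(\tilde q^*\mF[d])$ for the smooth map $\tilde q$. Push forward along $p_G$, which is proper on $S$, and take invariants to get the first claim.

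For the second, note that $\oH^*_c(T,\bD\mF\otimes\mL_\chi)$ and $\oH^*(T,\mF\otimes\mL_{\chi^{-1}})$ are dual representations of $\rW_\chi=\rW_{\chi^{-1}}$.
\end{proof}

\section{Central complexes and monodromic complexes}\label{torus}

\subsection{}
We first recall Laumon's lemma, which involves neither $G$ nor $\rW$.

\begin{lemma}[{\cite[Proposition 3.4.5]{GL}}]\label{Laumon}
Let $\mM\in\sD(T)$. If $\oH^*_c(T,\mM\otimes\mL_\chi)=0$ for every tame character $\chi$, then $\mM=0$.
\end{lemma}

\subsection{An orthogonality property}
Call a complex on $T$ \emph{monodromic} if each of its cohomology sheaves is a local system whose composition factors are Kummer sheaves. Such local systems are stable under kernels, cokernels and extensions, so the monodromic complexes form a triangulated subcategory of $\sD(T)$. An equivariant complex is called monodromic if the underlying complex is.

\begin{proposition}\label{orthogonality}
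Let $\mF,\mK\in\sD_\rW(T)$. Assume that $\mF$ is strongly central, that $\mK$ is monodromic, and that $(\mK_1)^{\sign}=0$. Then $\oH^*_c(T,\mF\otimes\mK)^\rW=0$.
\end{proposition}

\begin{proof}
Taking the sign component of the stalk at $1$ is an exact functor. So the assumptions on $\mK$ pass to its cohomology sheaves, and to their composition factors in the category of $\rW$-equivariant local systems. By the long exact sequence in cohomology, we may assume that $\mK$ is a simple object of this category.

Choose $\chi$ such that $E=\Hom(\mL_\chi,\mK)$ is non-zero, where we take morphisms of the underlying local systems. Then $E$ is a representation of $\rW'_\chi$, and evaluation embeds $\mL_\chi\otimes E$ into $\mK$ compatibly with $\rW'_\chi$. The translates of the image, indexed by $\rW/\rW'_\chi$, are multiples of pairwise distinct Kummer sheaves. Their sum is therefore direct. It is also $\rW$-stable, hence equal to $\mK$. We obtain isomorphisms of $\rW$-representations
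\[\mK_1\is\Ind_{\rW'_\chi}^{\rW}E,\qquad
\oH^*_c(T,\mF\otimes\mK)\is\Ind_{\rW'_\chi}^{\rW}\big(\oH^*_c(T,\mF\otimes\mL_\chi)\otimes E\big).\]
By Frobenius reciprocity, the first shows that $E$ does not contain $\sign$, and the second shows that
\[\oH^*_c(T,\mF\otimes\mK)^\rW\is\big(\oH^*_c(T,\mF\otimes\mL_\chi)\otimes E\big)^{\rW'_\chi}.\]
The right side is zero, since $\rW'_\chi$ acts on $\oH^*_c(T,\mF\otimes\mL_\chi)$ by $\sign$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
Fix $x\in G\setminus B$ and define
\[a:Bx\to T,\qquad a(bx)=\beta(b),\]
so that $a^{-1}(1)=Ux$. For a tame character $\chi$, let $\mA_\chi\in\sD(G)$ be the extension by zero of $a^*\mL_\chi$. Put $Y=\tilde c^{-1}(Bx)\subset\widetilde G$.

\subsection{An example in $\GL_2$}
This example is only an illustration. Take $G=\GL_2$ and $x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A point of $Y$ is a matrix
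\[\begin{pmatrix}t_1+t_2&-t_1t_2/c\\ c&0\end{pmatrix},\qquad t_1,t_2,c\in\bG_m,\]
together with its eigenline through $(t_1,c)$. So $Y\is T\times\bG_m$, with $\rW$ exchanging $t_1$ and $t_2$. For trivial $\chi$, the complex $\sR(\mA_\chi)$ is therefore constant with stalk $R\Gamma_c(\bG_m,\barQ)$, on which $\rW$ acts trivially. Lemma \ref{transpose} gives
\[R\Gamma_c(Bx,\Phi_\mF)\is R\Gamma_c(\bG_m,\barQ)\otimes R\Gamma_c(T,\mF)^\rW[2],\]
and this vanishes for central $\mF$. In general $Y$ is a product with $T$ only over each Bruhat cell, but that will be enough.

\subsection{Bruhat cells}

\begin{lemma}\label{Bruhat}
The complex $\sR(\mA_\chi)$ is monodromic.
\end{lemma}

\begin{proof}
The underlying complex is $(\tilde q|_Y)_!\tilde a^*\mL_\chi$, where $\tilde a=a\circ\tilde c:Y\to T$. For $w\in\rW$ with representative $\dot w$, let $Y_w\subset Y$ be the preimage of the cell $U\dot wB/B\subset G/B$. These subsets stratify $Y$, so by the excision triangles it suffices to show that each $(\tilde q|_{Y_w})_!\tilde a^*\mL_\chi$ is monodromic.

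Each point of the cell has a unique representative $y=u\dot w$ with $u\in U\cap\dot wU^-\dot w^{-1}$, where $U^-$ is opposite to $U$, and $y$ depends algebraically on the point. For $t\in T$, the element $yty^{-1}=u\,w(t)\,u^{-1}$ lies both in $B$ and in $yBy^{-1}$. Hence
\[t\cdot(g,yB)=(yty^{-1}g,\ yB)\]
defines an action of $T$ on $Y_w$, and for $z\in Y_w$ we have
\[\tilde q(t\cdot z)=t\,\tilde q(z),\qquad \tilde a(t\cdot z)=w(t)\,\tilde a(z).\]
Put $Z_w=Y_w\cap\tilde q^{-1}(1)$. By the first formula, the action map $T\times Z_w\to Y_w$ is an isomorphism which turns $\tilde q$ into the first projection. By the second, it turns $\tilde a^*\mL_\chi$ into $w^*\mL_\chi\boxtimes(\tilde a^*\mL_\chi)|_{Z_w}$. Thus
\[(\tilde q|_{Y_w})_!\tilde a^*\mL_\chi\is w^*\mL_\chi\otimes R\Gamma_c(Z_w,\tilde a^*\mL_\chi),\]
which is monodromic.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $\GL_n$}\label{core}
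Let $G$ be arbitrary for the moment, and let $\mF$ be strongly central. Since $x\notin B$, we have $1\notin Bx$, so $\mA_\chi$ has zero stalk at $1$. By Lemma \ref{transpose}(2) and Lemma \ref{Bruhat}, we may apply Proposition \ref{orthogonality} to $\mK=\sR(\mA_\chi)$. Put $\mM=a_!(\Phi_\mF|_{Bx})$. The projection formula and Lemma \ref{transpose}(1) give
\[R\Gamma_c(T,\mM\otimes\mL_\chi)\is R\Gamma_c(G,\Phi_\mF\otimes\mA_\chi)\is R\Gamma_c(T,\mF\otimes\sR(\mA_\chi))^\rW[d]=0\]
for every $\chi$. So $\mM=0$ by Lemma \ref{Laumon}. Taking the stalk at $1$, we get
\begin{equation}\label{strong}
\oH^*_c(Ux,i^*\Phi_\mF)=0\qquad\text{for every strongly central }\mF.
\end{equation}

By Example \ref{GLn}, this proves the theorem for central complexes on $\GL_n$. The $*$-central case follows from the central case for any $G$: by Lemma \ref{duality}, if $\mF$ is $*$-central, then $\bD\mF$ is central and $\oH^*(Ux,i^!\Phi_\mF)$ is dual to $\oH^*_c(Ux,i^*\Phi_{\bD\mF})$. The reformulation in terms of push-forwards to $U\backslash G$ follows from base change and duality. This completes the proof for $\GL_n$.\qed

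\subsection{Other reductive groups}
It remains to extend \eqref{strong} to central complexes on an arbitrary $G$. We use the standard embedding into a group with connected center, as in \cite{DL}. Let $Q\subset\bX^\bullet(T)$ be the root lattice, and let $\check G\supset\check T$ be the complex dual group and its maximal torus.

\begin{lemma}\label{Steinberg}
If $\bX^\bullet(T)/Q$ is torsion-free, then $\rW_\chi=\rW'_\chi$ for every tame character $\chi$.
\end{lemma}

\begin{proof}
The character $\chi$ is determined by the homomorphism $\lambda\mapsto\lambda^*\chi$ from $\bX_\bullet(T)$ to the group of tame characters of $\bG_m$. The image is finitely generated. Its torsion subgroup is cyclic, because the tame fundamental group of $\bG_m$ is procyclic. So the image embeds in $\bC^\times$, and we obtain an element $s\in\Hom(\bX_\bullet(T),\bC^\times)=\check T$. Its stabilizer in $\rW$ is $\rW'_\chi$, and $\check\alpha(s)=1$ exactly when $\check\alpha^*\mL_\chi$ is trivial.

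The hypothesis says that $\check G$ has simply connected derived group. By Steinberg's theorem \cite[Theorems 3.5.4 and 3.5.6]{Ca}, the centralizer of $s$ in $\check G$ is then connected, and the stabilizer of $s$ in $\rW$ is generated by the $s_\alpha$ with $\check\alpha(s)=1$.
\end{proof}

Embed the scheme-theoretic center $Z$ of $G$ in $G\times T$ by $z\mapsto(z,z^{-1})$. Put
\[G^\sharp=(G\times T)/Z,\qquad B^\sharp=(B\times T)/Z,\qquad T^\sharp=(T\times T)/Z,\]
and write $\iota$ for the closed embeddings $G\to G^\sharp$ and $T\to T^\sharp$. The groups $G$ and $G^\sharp$ have the same $U$, $\rW$, coroots and flag variety, and $B^\sharp\cap G=B$. We have
\[\bX^\bullet(T^\sharp)=\{(\lambda,\mu)\in\bX^\bullet(T)^2\mid\lambda-\mu\in Q\},\]
with root lattice $Q\times 0$. The quotient is isomorphic to $\bX^\bullet(T)$, so Lemma \ref{Steinberg} applies to $G^\sharp$.

Let $\mF\in\sD_\rW(T)$ be central. For a tame character $\chi$ of $T^\sharp$ we have $\rW_\chi=\rW_{\iota^*\chi}$ and
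\[\oH^*_c(T^\sharp,\iota_*\mF\otimes\mL_\chi)\is\oH^*_c(T,\mF\otimes\mL_{\iota^*\chi})\]
as representations of this group. So $\iota_*\mF$ is central, and hence strongly central by Lemma \ref{Steinberg}.

Since $G^\sharp/G=T^\sharp/T$, the preimage of $T$ in $\widetilde{G^\sharp}$ is $\widetilde G$. By base change, the kernel $\mI^\sharp$ of $G^\sharp$ restricts on $G^\sharp\times T$ to the extension by zero of $\mI$. The two equivariant structures agree, since they agree on $S^\circ$. Hence $\Phi_{\iota_*\mF}\is\iota_*\Phi_\mF$. Applying \eqref{strong} to $G^\sharp$, $\iota_*\mF$ and $x\notin B^\sharp$, we get $\oH^*_c(Ux,i^*\Phi_\mF)=0$. This proves Theorem \ref{main}.\qed

\section{$\rho$-Bessel sheaves}\label{Bessel}

\subsection{}
Let $\lambda_1,\dots,\lambda_r\in\bX^\bullet(\check T)=\bX_\bullet(T)$ be the weights of a representation $\rho$ of $\check G$, listed with multiplicity. Define $\pr:\bG_m^r\to T$ and $\tr:\bG_m^r\to\bG_a$ by $\pr(z)=\prod_j\lambda_j(z_j)$ and $\tr(z)=\sum_jz_j$. For a non-trivial Artin--Schreier sheaf $\mL_\psi$, put
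\[\Phi_{T,\rho}=\pr_!\tr^*\mL_\psi[r],\qquad\Phi^*_{T,\rho}=\pr_*\tr^*\mL_\psi[r].\]
These complexes have the following $\rW$-equivariant structure \cite{BK2}. Given $w\in\rW$, choose a permutation $\eta$ with $w\lambda_j=\lambda_{\eta(j)}$ for all $j$. It permutes the coordinates of $\bG_m^r$, with $\pr\circ\,\eta=w\circ\pr$ and $\tr\circ\,\eta=\tr$. Then $w$ acts by $\sign(w)\operatorname{sgn}(\eta)$ times the isomorphism induced by $\eta$. The $\rho$-Bessel sheaves $\Phi_{G,\rho}$ and $\Phi^*_{G,\rho}$ are the complexes $\Phi_\mF$ for $\mF=\Phi_{T,\rho}$ and $\mF=\Phi^*_{T,\rho}$.

\subsection{Proof of Corollary \ref{BK}}
By Theorem \ref{main}, we need only know that $\Phi_{T,\rho}$ is central and $\Phi^*_{T,\rho}$ is $*$-central. This is \cite[Theorem 1.4]{C1}. We include a direct proof, based on Deligne's cohomological treatment of Gauss sums \cite{D}.

Let $\chi$ be a tame character and put $\mL_j=\lambda_j^*\mL_\chi$. The projection and K\"unneth formulas give
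\[R\Gamma_c(T,\Phi_{T,\rho}\otimes\mL_\chi)\is\Big(\bigotimes_{j=1}^rR\Gamma_c(\bG_m,\mL_\psi\otimes\mL_j)\Big)[r].\]
The rank one sheaf $\mL_\psi\otimes\mL_j$ is tame at $0$ and has Swan conductor $1$ at $\infty$. So each factor on the right is a line placed in degree one. If $w\in\rW'_\chi$, then $\mL_{\eta(j)}=\mL_j$ for all $j$. Thus $\eta$ permutes identical lines of odd degree, and it acts by $\operatorname{sgn}(\eta)$ by the Koszul sign rule. Hence $w$ acts by $\sign(w)\operatorname{sgn}(\eta)^2=\sign(w)$, and $\Phi_{T,\rho}$ is strongly central. The same computation with $R\Gamma$ in place of $R\Gamma_c$ shows that $\Phi^*_{T,\rho}$ is $*$-central.\qed

\end{document}
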